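\documentclass{article}
\usepackage{spconf,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{THE PERRON-FROBENIUS THEOREM FOR TENSORS: A ONE-STEP APPROACH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\name{}
\address{}

\begin{document}
\ninept

\maketitle

\begin{abstract}
We give a short proof that an irreducible non-negative tensor of order $k$ has exactly one non-negative unit $l^{k}$-eigenvector, and that this vector and its eigenvalue are positive. A single comparison principle yields existence, positivity, and uniqueness. No fixed point theorem, perturbation, or iteration is needed. We also show how the same argument handles weakly irreducible tensors.
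\end{abstract}

\section{INTRODUCTION}

The Perron root of an irreducible non-negative matrix $A$ is the largest $\lambda$ for which
\begin{equation}\label{cw}
\lambda\x\leq A\x
\end{equation}
has a non-zero solution $\x\geq\zero$. This characterization, due to Collatz \cite{Co} and Wielandt \cite{W}, does not require symmetry, and the maximum is attained by compactness. The work lies in showing that equality holds in \eqref{cw} at the maximum. Wielandt does so by proving that $(I+A)^{n-1}$ is a positive matrix and applying it to both sides. Another way, found in Godsil and Royle \cite[\S8.7]{GR}, is to perturb $\x$ slightly so that more of the inequalities become strict.

Lim \cite{L} stated the Perron-Frobenius theorem for $l^{k}$-eigenvalues of order-$k$ tensors. His existence argument is of the second kind, with the inequality reversed: it partitions the tensor into blocks, perturbs within a small neighborhood, and proceeds by induction. Positivity and uniqueness were deferred. The shortest complete proof that we know of is that of Chang, Pearson, and Zhang \cite{CPZ}, which takes existence from Brouwer's fixed point theorem. Friedland, Gaubert, and Han \cite{FGH} weakened the hypothesis by appealing to the nonlinear Perron-Frobenius theorems of Gaubert and Gunawardena \cite{GG} and Nussbaum \cite{N}. Further generalizations rest on the theory of multi-homogeneous maps \cite{GTH}.

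We will return to \eqref{cw}, with $A\x$ replaced by a monotone homogeneous map $F(\x)$. Our observation is that the residual $r(\x)=F(\x)-\lambda\x$ satisfies
\begin{equation}\label{key}
r\bigl(\x+F(\x)\bigr)=r(\x)+F\bigl(\x+F(\x)\bigr)-F(\x+\lambda\x),
\end{equation}
and that the two arguments of $F$ on the right differ by exactly $r(\x)$. If $\x$ is chosen so that its residual has the fewest zeros, this one step forces $r(\x)=\zero$, by the same comparison principle that gives positivity and uniqueness. Thus \eqref{key} takes the place of Brouwer's theorem in \cite{CPZ}, of the perturbation and induction in \cite{L}, and of the $n-1$ iterates in \cite{W}. The only fact from analysis that we need is that a continuous function on a compact set attains its extrema.

The other ingredients are classical. Counting strict inequalities is the idea of \cite{GR,L}. The shift by the identity is Wielandt's, and was used for tensors by Yang and Yang \cite{YY}. The comparison principle is essentially Morishima's condition of indecomposability for monotone maps \cite[Appendix]{M}, and our arguments for positivity and uniqueness are the usual ones (cf.\ \cite{CPZ,M}).

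\section{NON-NEGATIVE TENSORS AND MONOTONE MAPS}

Let $A=\llbracket a_{j_{1}\cdots j_{k}}\rrbracket\in\mathbb{R}^{n\times\dots\times n}$ have order $k\geq2$, with $n\geq2$. (For $n=1$ the theorem is trivial, provided that $A\neq0$.) Inequalities, powers, and absolute values are taken entrywise, so $\bu<\bv$ means $u_{i}<v_{i}$ for \textit{every} $i$. We write $\one$ for the vector of ones and, as in \cite{L}, $A(I_{n},\x,\dots,\x)$ for the vector with $i$th entry
\begin{equation}\label{row}
\sum\nolimits_{j_{2},\dots,j_{k}=1}^{n}a_{ij_{2}\cdots j_{k}}x_{j_{2}}\cdots x_{j_{k}}.
\end{equation}
A real vector $\x$ with $\lVert\x\rVert_{k}=1$ is an $l^{k}$\textit{-eigenvector} with $l^{k}$\textit{-eigenvalue} $\mu$ if
\begin{equation}\label{eig}
A(I_{n},\x,\dots,\x)=\mu\,[\operatorname{sgn}(x_{i})\lvert x_{i}\rvert^{k-1}]_{i=1}^{n}.
\end{equation}
These are the mode-$1$ eigenpairs, with which Lim's theorem is concerned.

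A tensor $A\geq0$ is \textit{irreducible} if for every non-empty proper subset $S$ of $\{1,\dots,n\}$ there is an entry
\begin{equation}\label{irr}
a_{ij_{2}\cdots j_{k}}>0\quad\text{with }i\notin S\text{ and }j_{2},\dots,j_{k}\in S.
\end{equation}
This is the condition in \cite{L} that no permutation produces a zero corner block, and is also the definition in \cite{CPZ}.\footnote{In the entrywise version printed in \cite{L}, the range of $i_{1}$ should read $\{m+1,\dots,n\}$, in agreement with the block version and the proof given there.} In particular, $A\neq0$.

For $A\geq0$ and $\x\geq\zero$, let
\[
F(\x):=A(I_{n},\x,\dots,\x)^{1/(k-1)}.
\]
The map $F$ is continuous, \textit{homogeneous} ($F(t\x)=tF(\x)$ for $t\geq0$), and \textit{monotone} ($F(\bu)\leq F(\bv)$ for $\zero\leq\bu\leq\bv$). For a unit vector $\x\geq\zero$, equation \eqref{eig} forces $\mu\geq0$ and is equivalent to
\[
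F(\x)=\lambda\x,\qquad\lambda=\mu^{1/(k-1)}.
\]
For any $\lambda\geq0$, homogeneity shows that both sides of \eqref{key} are equal to $F(\x+F(\x))-\lambda\x-\lambda F(\x)$, which proves that identity.

Irreducibility will enter through the following comparison principle.

\begin{proposition}\label{comp}
Let $A\geq0$ be irreducible and $\zero\leq\bu\leq\bv$. If $F_{i}(\bv)\leq F_{i}(\bu)$ for every $i$ with $u_{i}=v_{i}$, then $\bu=\bv$ or $\bu<\bv$.
\end{proposition}

\begin{proof}
Otherwise $S=\{j\mid u_{j}<v_{j}\}$ is non-empty and proper. Take an entry as in \eqref{irr}. On passing from $\bu$ to $\bv$, its term in \eqref{row} strictly increases and no other term decreases. So $F_{i}(\bv)>F_{i}(\bu)$ although $u_{i}=v_{i}$, a contradiction.
\end{proof}

\section{EIGENVALUES AND EIGENVECTORS OF IRREDUCIBLE TENSORS}

We now prove \cite[Theorem~1]{L}, including the two assertions deferred there. Uniqueness holds among all non-negative eigenvectors, whatever their eigenvalues.

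\begin{theorem}\label{main}
An irreducible tensor $A\geq0$ has exactly one non-negative $l^{k}$-eigenvector $\x_{\ast}$. All entries of $\x_{\ast}$ are positive, and so is its $l^{k}$-eigenvalue $\mu_{\ast}$.
\end{theorem}

\begin{proof}
\textit{Existence.} The pairs $(\x,\lambda)$ with
\[
\x\geq\zero,\quad\lVert\x\rVert_{k}=1,\quad\lambda\geq0,\quad\lambda\x\leq F(\x)
\]
form a closed set, which is non-empty (take $\lambda=0$) and bounded (as $\lambda\leq\lVert F(\one)\rVert_{k}$). Let $\lambda_{\ast}$ be the largest $\lambda$ that occurs, and put $r(\x):=F(\x)-\lambda_{\ast}\x$. Among the non-zero $\x\geq\zero$ with $r(\x)\geq\zero$, choose $\x_{\ast}$ so that $r(\x_{\ast})$ has the fewest zero entries, and scale it to unit norm. There is at least one zero entry, or else $\lambda_{\ast}$ could be increased. Let
\begin{equation}\label{uv}
\bu:=\x_{\ast}+\lambda_{\ast}\x_{\ast},\qquad\bv:=\x_{\ast}+F(\x_{\ast}).
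\end{equation}
Then $\bv\neq\zero$ and $\bv-\bu=r(\x_{\ast})\geq\zero$. By \eqref{key} and monotonicity,
\[
r(\bv)=r(\x_{\ast})+F(\bv)-F(\bu)\geq r(\x_{\ast}).
\]
By the choice of $\x_{\ast}$, the vector $r(\bv)$ must vanish wherever $r(\x_{\ast})$ does. In other words, $F_{i}(\bv)=F_{i}(\bu)$ whenever $u_{i}=v_{i}$. Since there is such an $i$, Proposition~\ref{comp} gives $\bu=\bv$, that is, $F(\x_{\ast})=\lambda_{\ast}\x_{\ast}$.

\textit{Positivity.} Let $\y\geq\zero$ be any unit vector with $F(\y)=\lambda\y$. Proposition~\ref{comp} applied to $\zero\leq\y$ gives $\y>\zero$. As $A\neq0$, we then have $F(\y)\neq\zero$ and so $\lambda>0$. In particular, $\x_{\ast}>\zero$ and $\mu_{\ast}=\lambda_{\ast}^{k-1}>0$.

\textit{Uniqueness.} For any such $\y$, we have $\lambda\leq\lambda_{\ast}$ by maximality. Let $t:=\max_{i}x_{\ast i}/y_{i}$. Then $\x_{\ast}\leq t\y$ with equality in at least one entry, and in every such entry
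\[
F_{i}(t\y)=\lambda ty_{i}\leq\lambda_{\ast}x_{\ast i}=F_{i}(\x_{\ast}).
\]
Proposition~\ref{comp} gives $\x_{\ast}=t\y$, and $t=1$ as both are unit vectors.
\end{proof}

\section{APPLICATIONS}

The proof of Theorem~\ref{main} is complete, and nothing below is needed for it. We will illustrate the method by recovering two companion results. The first concerns eigenvectors that may change sign (cf.\ \cite{CPZ,YY}).

\begin{proposition}
In Theorem~\ref{main}, every $l^{k}$-eigenvalue $\mu$ of $A$ satisfies $\lvert\mu\rvert\leq\mu_{\ast}$, and every $l^{k}$-eigenvector with eigenvalue $\mu_{\ast}$ is equal to $\x_{\ast}$ or $-\x_{\ast}$.
\end{proposition}

\begin{proof}
Let $(\z,\mu)$ solve \eqref{eig}. The triangle inequality gives $\lvert\mu\rvert^{1/(k-1)}\lvert\z\rvert\leq F(\lvert\z\rvert)$, and so $\lvert\mu\rvert\leq\mu_{\ast}$. If $\mu=\mu_{\ast}$, then $r(\lvert\z\rvert)\geq\zero$. This vector has at least as many zeros as $r(\x_{\ast})=\zero$, so it vanishes and $\lvert\z\rvert=\x_{\ast}$. The triangle inequality was therefore an equality, which means that every non-zero term $a_{ij_{2}\cdots j_{k}}z_{j_{2}}\cdots z_{j_{k}}$ has the sign of $z_{i}$. By \eqref{irr}, the set $S=\{j\mid z_{j}>0\}$ must be empty or all of $\{1,\dots,n\}$.
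\end{proof}

The second is the theorem of Friedland, Gaubert, and Han \cite{FGH} on $l^{k}$-eigenvectors. Draw an arc $i\rightarrow j$ whenever some $a_{ij_{2}\cdots j_{k}}>0$ has $j\in\{j_{2},\dots,j_{k}\}$. The tensor is \textit{weakly irreducible} if this digraph is strongly connected. Here we will reverse the inequality $\lambda\x\leq F(\x)$, so as to stay among positive vectors. The compactness estimate below is a special case of the boundedness of super-eigenspaces in \cite{GG}.

\begin{theorem}
A weakly irreducible tensor $A\geq0$ has exactly one positive $l^{k}$-eigenvector, and its eigenvalue is positive.
\end{theorem}

\begin{proof}
Proposition~\ref{comp} remains valid for $\zero<\bu\leq\bv$. Indeed, some arc enters $S$ from outside, and a product of positive factors strictly increases as soon as one factor does.

Let $c:=\max_{i}F_{i}(\one)$ and consider the pairs $(\x,\lambda)$ with
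\[
\min\nolimits_{i}x_{i}=1,\quad0\leq\lambda\leq c,\quad F(\x)\leq\lambda\x.
\]
They form a closed set containing $(\one,c)$. If $a$ is the smallest positive entry of $A$, then $ax_{j}\leq F_{i}(\x)^{k-1}\leq(cx_{i})^{k-1}$ for each arc $i\rightarrow j$. Every index is reached in fewer than $n$ arcs from one with $x_{i}=1$, so the set is bounded.

Let $\lambda_{\ast}$ be the smallest $\lambda$ that occurs and $r(\x):=F(\x)-\lambda_{\ast}\x$. Among the $\x>\zero$ with $r(\x)\leq\zero$, choose $\x_{\ast}$ so that $r(\x_{\ast})$ has the fewest zero entries. It has at least one, or else $\lambda_{\ast}$ could be decreased. With $\bu,\bv$ as in \eqref{uv}, we now have $\zero<\bv\leq\bu$, and \eqref{key} gives $r(\bv)\leq r(\x_{\ast})$. As before, $F_{i}(\bv)=F_{i}(\bu)$ whenever $u_{i}=v_{i}$, and so $\bu=\bv$. Hence $F(\x_{\ast})=\lambda_{\ast}\x_{\ast}$, with $\lambda_{\ast}>0$ since $A\neq0$.

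Finally, given two positive unit eigenvectors, let $\y$ be one whose eigenvalue does not exceed that of the other. The uniqueness argument of Theorem~\ref{main} then shows that they coincide.
\end{proof}

\end{document}
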